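\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Bs}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
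\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\begin{document}

\title[Stochastic Navier--Stokes equations: a short proof]{A short proof of local well-posedness in critical spaces for stochastic Navier--Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti and Veraar proved that the Navier--Stokes equations on $\T^d$ with rough transport noise are locally well-posed in the critical spaces $\Bs^{d/q-1}_{q,p}$, and that the solutions regularize instantaneously. We give a short proof of this theorem with the same hypotheses and conclusions. The only result on stochastic PDEs that we quote is maximal regularity for the heat equation with additive noise. The pressure is treated as a lower order term, and the solution is found by a contraction in a weighted Serrin class. Its regularity follows from two applications of the linear estimate, without blow-up criteria and without any case distinction.
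\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with strong solutions of the Navier--Stokes equations with transport noise on the torus $\T^d$, $d\geq 2$:
\begin{equation}\label{eq:intro}
\left\{
\begin{aligned}
\dd u&=\big[\nu\Delta u-\dv(u\otimes u)-\nabla P\big]\,\dd t
+\sum_{n\geq1}\big[(b_n\cdot\nabla)u+g_n(u)-\nabla\widetilde P_n\big]\,\dd w^n_t,\\
\dv u&=0,\qquad u(0)=u_0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressures $P,\widetilde P_n$, and the $w^n$ are independent Brownian motions. We shall work with the more general system \eqref{eq:NS}, which includes the Stratonovich form of the transport term.

Mikulevicius and Rozovskii \cite{MR04} derived \eqref{eq:intro} as a model of turbulent flow and solved it locally for regular data and coefficients. In models of Kraichnan type \cite{Kra68}, however, $(b_n)$ is only H\"older continuous. Agresti and Veraar \cite[Theorem 2.4]{AV24a} proved local well-posedness and instantaneous regularization for such coefficients, with $g$ of quadratic growth and $u_0$ in a critical Besov space. For later work on critical data see \cite{AV25,AX25}.

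The proof in \cite{AV24a} has three layers. Maximal regularity for the linearized system is obtained by a localization argument that builds on \cite{PV19,AV24b}. Existence comes from the abstract theory of \cite{AV22a}. Regularization comes from the bootstrapping theory of \cite{AV22b}, applied along a chain of function spaces, with additional arguments when there is no time weight and when $p=2$. The survey \cite{AV25} gives a streamlined version of the abstract theory; there too, regularization is derived from blow-up criteria and time weights. Our aim is to replace all three layers by direct arguments.

\subsection{Scaling and Serrin's class}
The parabolic rescaling $u\mapsto \rho\, u(\rho^2t,\rho x)$ preserves the form of \eqref{eq:intro} when $g$ is quadratic. A space is called critical if its homogeneous norm is invariant under this map. For initial values, $B^{d/q-1}_{q,p}$ is critical. For solutions, $L^r_tL^\zeta_x$ is critical when equality holds in Serrin's condition
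\begin{equation}\label{eq:serrin}
\frac2r+\frac d\zeta\leq1 .
\end{equation}
Away from $t=0$, the solutions of \cite{AV24a} belong to a space satisfying \eqref{eq:serrin}. Our treatment of the nonlinearity takes place in a time-weighted version of this one space.

\subsection{Overview of the proof}
We prove \cite[Theorem 2.4]{AV24a} as Theorem \ref{t:main}. The argument also gives the existence and regularity assertions of the more general \cite[Theorem 4.1]{AV24a}; see Theorem \ref{t:general}. The results of \cite{AV24a} on higher regularity, blow-up and global existence are not revisited. The proof has three parts.
\begin{enumerate}[(a)]
\item\label{i:a} Maximal regularity for the linear part (Theorem \ref{t:linear}).
\item\label{i:b} Existence and uniqueness (Subsection \ref{ss:existence}).
\item\label{i:c} Regularization (Subsection \ref{ss:regularity}).
\end{enumerate}

\eqref{i:a}: If $\dv v=0$ and $\mu$ is smooth, the gradient part of $\mu v$ is $\nabla\Delta^{-1}(\nabla\mu\cdot v)$, which gains a derivative. For regular coefficients this is the familiar way to estimate the pressure (cf.\ \cite{Mik02,MR04}). We observe that enough of the gain survives for rough $\mu$ to make every pressure term a lower order perturbation. The Helmholtz projection can then be removed \emph{before} localizing, and the correction terms and extension operators of \cite[Section 3]{AV24a} are not needed. For frozen coefficients, the solution is an average of random translates of a solution of the heat equation. This device is due to Krylov \cite{Kry96}; see also Krylov and Priola \cite{KP17}.

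\eqref{i:b}: We use a contraction with a cut-off, as in \cite{Hor19,AV22a}, but we cut off the argument of the nonlinearity and use a single norm. The Lebesgue exponents are those of \cite[Lemma 4.2]{AV24a}. Interpolation between the trace space and the top order space, which we use to reach this norm, also appears in \cite{AV25}.

\eqref{i:c}: This is the main simplification. Where $|u|\leq k$, the nonlinearity is a bounded forcing term. Where $|u|>k$, it is $u$ times a potential, and this potential is small in Serrin's class when $k$ is large. One contraction then puts $u$ in $L^m_{t,x}$ for every $m<\infty$, and the linear estimate does the rest. The splitting goes back to Brezis and Kato \cite{BK79}. Gaining regularity by solving one linear equation in two spaces is also classical (see \cite{CL10}), and the deterministic model is the regularity theorem for the class \eqref{eq:serrin}, see \cite{Ser62,Str88}.

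Besides It\^o calculus and textbook facts on function spaces, we quote only Theorem \ref{t:heat} on the heat equation.

\subsection{Notation}
We take $\T^d=\R^d/2\pi\mathbb Z^d$ and sum over repeated indices $i,j\in\{1,\dots,d\}$. The space $L^p(0,t,w_\kappa;X)$ is defined with the measure $s^\kappa\,\dd s$, and $H^{\theta,r}(I;X)=[L^r(I;X),W^{1,r}(I;X)]_\theta$ is the complex interpolation space. The subscript ``$\loc$'' refers to compact subintervals in time. The class $C^{\theta_1,\theta_2}$ consists of the functions that are $\theta_1$-H\"older in $t$ and $\theta_2$-H\"older in $x$.

The $w^n$ are Brownian motions with respect to a complete filtration $(\F_t)$ on $(\Omega,\Prob)$, and $G\,\dd W$ means $\sum_nG_n\,\dd w^n$. Progressive means progressively measurable. Let $Y$ be a continuous increasing adapted process on $[0,\tau]$ with $Y_0=0$. \emph{Stopping $Y$ at level $k$} means replacing $\tau$ by $\tau_k=\tau\wedge\inf\{t:Y_t\geq k\}$. Then $Y_{\tau_k}\leq k$, and a.s.\ $\tau_k=\tau$ for all large $k$.

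\section{Statement of the main result}

The system to be studied is
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
\dd u&=\big[\partial_i(a^{ij}\partial_ju)-\dv(u\otimes u)+f_0(u)+\partial_jf_j(u)-\nabla P+\cC(\nabla\widetilde P)\big]\,\dd t\\
&\quad+\sum_{n\geq1}\big[b^j_n\partial_ju+g_n(u)-\nabla\widetilde P_n\big]\,\dd w^n_t,\\
\dv u&=0,\qquad u(0)=u_0.
\end{aligned}\right.
\end{equation}
Here $\cC$ acts on a sequence $z=(z_n)_{n\geq1}$ of vector fields by
\[
(\cC z)^k=\sum_{n\geq1}\big[h_n^{jk}z_n^j+\partial_j(c_n^jz_n^k)\big],\qquad k=1,\dots,d.
\]
All coefficients and nonlinearities may depend on $(t,\omega,x)$. This is the system (2.1) of \cite{AV24a}.

\subsection{Function spaces and the Helmholtz projection}
We write $L^q$, $H^{s,q}$ and $B^s_{q,p}$ for the Lebesgue, Bessel potential and Besov spaces on $\T^d$, and usually omit the target space. Their embedding, duality and interpolation properties can be found in \cite{ST87}. Those we need for $L^q$ and $H^{s,q}$ also hold for Hilbert space valued functions.

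Let $\Delta^{-1}$ vanish on constants, and put
\[
\q=\nabla\Delta^{-1}\dv,\qquad \p=I-\q .
\]
For $1<q<\infty$ both operators are bounded on $H^{s,q}$ and on $H^{s,q}(\ell^2)$, and $\nabla\Delta^{-1}$ maps $H^{s-1,q}$ into $H^{s,q}$. The subspaces of divergence free fields are denoted by $\Hs^{s,q}$ and $\Bs^s_{q,p}$.

\subsection{Assumptions and the notion of solution}
The following hypotheses are in force throughout. Together with admissibility, defined below, they are \cite[Assumption 2.1]{AV24a}.

\begin{assumption}\label{ass}
The coefficients and nonlinearities are jointly measurable, and progressive in $(t,\omega)$. There are $\xi\in[2,\infty)$, $\eta>d/\xi$ and $M,\nu>0$ such that, a.s.\ for all $t\geq0$:
\begin{enumerate}[\rm(1)]
\item $a^{ij}$ has norm at most $M$ in $H^{\eta,\xi}$, and $b^j=(b^j_n)_n$, $(c^j_n)_n$, $(h^{ij}_n)_n$ have norm at most $M$ in $H^{\eta,\xi}(\ell^2)$;
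\item for all $x\in\T^d$ and $y\in\R^d$,
\begin{equation}\label{eq:parabolic}
a^{ij}y^iy^j-\tfrac12\sum_{n\geq1}(b_n\cdot y)^2\geq\nu|y|^2;
\end{equation}
\item each $\varphi\in\{f_0,\dots,f_d,g\}$, where $g=(g_n)_n$ has values in $\ell^2(\R^d)$, satisfies
\[
|\varphi(0)|\leq M,\qquad|\varphi(y)-\varphi(y')|\leq M(1+|y|+|y'|)|y-y'|\qquad(y,y'\in\R^d),
\]
uniformly in $x$.
\end{enumerate}
\end{assumption}

We call $(p,\kappa,q,\delta)$ \emph{admissible} if $\delta\in(-1,0]$, $\eta>-\delta$, and either
\[
p\in(2,\infty),\quad q\in[2,\infty),\quad \kappa\in[0,\tfrac p2-1),
\qquad\text{or}\qquad p=q=2,\quad\kappa=0.
\]
In both cases $L^p(0,T,w_\kappa)\embed L^2(0,T)$.

To eliminate the pressures, substitute $\nabla\widetilde P_n=\q[b_n^j\partial_ju+g_n(u)]$ in \eqref{eq:NS} and apply $\p$. The linear part is then described by the \emph{turbulent Stokes couple}
\[
Au=-\p\big[\partial_i(a^{ij}\partial_ju)+\cC\q(b^j\partial_ju)\big],\qquad Bu=\p(b^j\partial_ju).
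\]
We collect the nonlinearities in one function with values in the Hilbert space $\cH=\R^d\times(\R^d)^d\times\ell^2(\R^d)$, namely
\[
N(y)=\big(f_0(y),\,(f_j(y)-y^jy)_{j=1}^d,\,g(y)\big).
\]
By Assumption \ref{ass} there is a constant $C_N$ such that
\begin{equation}\label{eq:N}
|N(y)|\leq C_N(1+|y|^2),\qquad|N(y)-N(y')|\leq C_N(1+|y|+|y'|)|y-y'|.
\end{equation}
For an $\cH$-valued field $\Psi=(\psi_0,(\psi_j)_j,z)$ let
\[
\cD\Psi=(\cD_1\Psi,\cD_2\Psi)=\big(\p[\psi_0+\partial_j\psi_j+\cC\q z],\ \p z\big).
\]
With this notation, \eqref{eq:NS} becomes
\begin{equation}\label{eq:SEE}
\dd u+Au\,\dd t=\cD_1N(u)\,\dd t+\big(Bu+\cD_2N(u)\big)\,\dd W,\qquad u(0)=u_0.
\end{equation}

\begin{definition}\label{def}
Let $(p,\kappa,q,\delta)$ be admissible.
\begin{enumerate}[\rm(1)]
\item Let $\tau$ be a bounded stopping time. A progressive process $u$ is a \emph{solution on $[0,\tau]$} if a.s.\ $u\in L^p(0,\tau,w_\kappa;\Hs^{1+\delta,q})$,
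\begin{equation}\label{eq:integrability}
\begin{aligned}
f_0(u)+\partial_jf_j(u)-\dv(u\otimes u)+\cC\q g(u)&\in L^p(0,\tau,w_\kappa;H^{\delta-1,q}),\\
g(u)&\in L^p(0,\tau,w_\kappa;H^{\delta,q}(\ell^2)),
\end{aligned}
\end{equation}
and the integrated form of \eqref{eq:SEE} holds for all $t\in[0,\tau]$.
\item A pair $(u,\sigma)$ is a \emph{local solution} if there are bounded stopping times $\sigma_l\leq\sigma$ with $\sigma_l\to\sigma$ a.s.\ such that $u$ is a solution on each $[0,\sigma_l]$.
\item A local solution $(u,\sigma)$ is a \emph{$(p,\kappa,q,\delta)$-solution} if every local solution $(v,\tau)$ satisfies $\tau\leq\sigma$ a.s.\ and $v=u$ on $[0,\tau)$.
\end{enumerate}
\end{definition}

This is equivalent to \cite[Definition 2.3]{AV24a}. Indeed, one may replace $\sigma_l$ by $\sigma_l\wedge l$. Also, the term $\cC\q(b^j\partial_ju)$, which is added there to the first line of \eqref{eq:integrability}, lies in the required space by Lemma \ref{l:product}.

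\subsection{Existence and regularization in critical spaces}

\begin{theorem}[Agresti--Veraar]\label{t:main}
Let Assumption \ref{ass} hold and let $(p,\kappa,q,\delta)$ be admissible. Suppose that either
\begin{itemize}
\item $\delta\in[-\frac12,0]$, $\frac d{2+\delta}<q<\frac d{1+\delta}$, $\frac2p+\frac dq\leq2+\delta$ and $\kappa=-1+\frac p2(2+\delta-\frac dq)$; or
\item $p=q=d=2$ and $\delta=\kappa=0$.
\end{itemize}
Let $u_0\in L^0_{\F_0}(\Omega;\Bs^{d/q-1}_{q,p})$. Then \eqref{eq:NS} has a unique $(p,\kappa,q,\delta)$-solution $(u,\sigma)$. Almost surely, $\sigma>0$ and
\begin{align}
u&\in L^p_{\loc}([0,\sigma),w_\kappa;\Hs^{1+\delta,q})\cap C([0,\sigma);\Bs^{d/q-1}_{q,p}),\label{eq:reg0}\\
u&\in H^{\theta,r}_{\loc}(0,\sigma;\Hs^{1-2\theta,\zeta})\quad\text{for all }\theta\in[0,\tfrac12),\ r,\zeta\in(2,\infty),\label{eq:regH}\\
u&\in C^{\theta_1,\theta_2}_{\loc}((0,\sigma)\times\T^d;\R^d)\quad\text{for all }\theta_1\in[0,\tfrac12),\ \theta_2\in(0,1).\label{eq:regC}
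\end{align}
\end{theorem}

\section{Maximal regularity for the linear problem}\label{s:linear}

In this section we fix $T<\infty$ and an admissible $(p,\kappa,q,\delta)$, and study
\begin{equation}\label{eq:linear}
\dd u+Au\,\dd t=F\,\dd t+(Bu+G)\,\dd W,\qquad u(0)=u_0.
\end{equation}
Constants may depend on $T,d,p,\kappa,q,\delta,\eta,\xi,M,\nu$, but not on the data or on stopping times.

\subsection{Setting and main estimate}
Put
\begin{equation}\label{eq:gamma}
\gamma=1+\delta-2\frac{1+\kappa}p.
\end{equation}
The path spaces for solutions and for forcing terms are
\[
\cE(t)=L^p(0,t,w_\kappa;H^{1+\delta,q})\cap C([0,t];B^\gamma_{q,p}),\quad
\cZ(t)=L^p\big(0,t,w_\kappa;H^{\delta-1,q}\times H^{\delta,q}(\ell^2)\big).
\]
Let $\tau\leq T$ be a stopping time. \emph{Data} on $[0,\tau]$ consist of $u_0\in L^p_{\F_0}(\Omega;B^\gamma_{q,p})$ and a progressive pair $(F,G)$ that belongs to $\cZ(\tau)$ a.s. Their size is
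\[
J_\tau=\|u_0\|_{L^p(\Omega;B^\gamma_{q,p})}+\|(F,G)\|_{L^p(\Omega;\cZ(\tau))}\in[0,\infty].
\]
A \emph{solution on $[0,\tau]$} of any of the linear equations below is a progressive process with paths in $L^p(0,\tau,w_\kappa;H^{1+\delta,q})$ that satisfies the integrated equation for all $t\leq\tau$. For \eqref{eq:linear}, data and solutions are required to be divergence free.

\begin{theorem}\label{t:linear}
There is a constant $K$ with the following properties.
\begin{enumerate}[\rm(1)]
\item\label{i:estimate} Every solution $u$ of \eqref{eq:linear} on $[0,\tau]$ belongs to $\cE(\tau)$ a.s., and
\[
\|u\|_{L^p(\Omega;\cE(\tau))}\leq KJ_\tau.
\]
In particular, solutions on $[0,\tau]$ are unique.
\item\label{i:exist} If $J_T<\infty$, then \eqref{eq:linear} has a solution $u=\cS(u_0,F,G)$ on $[0,T]$.
\item\label{i:time} If moreover $p>2$, $\kappa=0$ and $u_0=0$, then a.s.\ $u\in H^{\theta,p}(0,T;\Hs^{1+\delta-2\theta,q})$ for all $\theta\in[0,\frac12)$.
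\end{enumerate}
\end{theorem}

Our starting point is the corresponding result for the heat equation. Its stochastic part is \cite[Theorems 1.1 and 1.2]{NVW12}, extended to weights in \cite[Theorem 7.16]{AV20}. For the deterministic part see \cite{PS16}.

\begin{theorem}\label{t:heat}
If $J_T<\infty$, then the equation $\dd u=(\nu\Delta u+F)\,\dd t+G\,\dd W$, $u(0)=u_0$, has a solution on $[0,T]$ with $\|u\|_{L^p(\Omega;\cE(T))}\leq CJ_T$. If $p>2$, $\kappa=0$ and $u_0=0$, then a.s.\ $u\in H^{\theta,p}(0,T;H^{1+\delta-2\theta,q})$ for all $\theta\in[0,\frac12)$.
\end{theorem}

Each Fourier coefficient of $u$ solves a linear It\^o equation. Hence a solution of the heat equation on $[0,\tau]$ is the restriction of the one with forcing $\one_{[0,\tau]}(F,G)$, and the estimate of Theorem \ref{t:heat} holds with $T$ replaced by $\tau$. For the same reason, divergence free data give a divergence free solution.

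\subsection{Proof of Theorem \ref{t:linear}}
We abbreviate, for scalar, vector or $\ell^2$-valued $v$,
\[
\|v\|_s=\|v\|_{H^{\delta+s,q}},\qquad
\tn{v}_s=\Big(\E\int_0^\tau\|v(t)\|_s^p\,t^\kappa\,\dd t\Big)^{1/p}.
\]
First we recall why the coefficients act boundedly.

\begin{lemma}\label{l:product}
If $\eta'>\max\{d/\xi,-\delta\}$, then $\|\mu v\|_0\leq C\|\mu\|_{H^{\eta',\xi}}\|v\|_0$. The same holds if $\mu$ is $\ell^2$-valued, and also if both factors are $\ell^2$-valued and $\mu v=\sum_n\mu_nv_n$.
\end{lemma}

\begin{proof}
For $\delta=0$ use $H^{\eta',\xi}\embed L^\infty$. Otherwise let $s=-\delta$, let $q'\leq2$ be the exponent dual to $q$, and put $\frac1r=\frac1{q'}-\frac sd>0$. The fractional Leibniz rule \cite[Chapter 2, Proposition 1.1]{Tay00} reads
\[
\|\mu\varphi\|_{H^{s,q'}}\leq C\big(\|\mu\|_{L^\infty}\|\varphi\|_{H^{s,q'}}+\|\mu\|_{H^{s,d/s}}\|\varphi\|_{L^r}\big).
\]
Since $H^{s,q'}\embed L^r$ and $H^{\eta',\xi}\embed L^\infty\cap H^{s,d/s}$, the scalar case follows by duality.

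For independent random signs $\epsilon_n$, the $H^{s,q}(\ell^2)$-norm of $(z_n)$ is equivalent to $(\E\|\sum_n\epsilon_nz_n\|_{H^{s,q}}^2)^{1/2}$, for all $s\in\R$ and $1<q<\infty$. This gives the second case. The third follows from $\sum_n\mu_nv_n=\E[(\sum_n\epsilon_n\mu_n)(\sum_n\epsilon_nv_n)]$.
\end{proof}

Consequently, uniformly in $(t,\omega)$,
\begin{equation}\label{eq:bounded}
\|\cC z\|_{-1}\leq C\|z\|_0,\quad
\|Av\|_{-1}+\|Bv\|_0\leq C\|v\|_1,\quad
\|\cD_1\Psi\|_{-1}+\|\cD_2\Psi\|_0\leq C\|\Psi\|_0 .
\end{equation}
The theorem rests on the following estimate, which is proved in Subsection \ref{ss:key}.

\begin{lemma}\label{l:key}
If $u$ solves \eqref{eq:linear} on $[0,\tau]$ and $J_\tau+\tn{u}_1<\infty$, then
\[
\tn{u}_1\leq C\big(J_\tau+\tn{u}_0\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:linear}]
\eqref{i:estimate}: By stopping $\|u\|_{L^p(0,t,w_\kappa;H^{1+\delta,q})}+\|(F,G)\|_{\cZ(t)}$ at level $k$ and letting $k\to\infty$, we may assume that $J_\tau+\tn u_1<\infty$. The process $u$ solves the heat equation with forcing
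\begin{equation}\label{eq:asheat}
(F-Au-\nu\Delta u,\ G+Bu).
\end{equation}
By Theorem \ref{t:heat} and \eqref{eq:bounded}, $u\in\cE(\tau)$ a.s.\ and $\|u\|_{L^p(\Omega;\cE(\tau))}\leq C(J_\tau+\tn u_1)$.

Apply this bound and Lemma \ref{l:key} with $\tau\wedge t$ in place of $\tau$. We have $B^\gamma_{q,p}\embed H^{\delta,q}$, because either $\gamma>\delta$, or $\gamma=\delta$ and $p=q=2$. So the bounded function $y(t)=\E\|u\|^p_{\cE(\tau\wedge t)}$ satisfies
\[
y(t)\leq CJ_\tau^p+C\,\E\int_0^{\tau\wedge t}\|u(s)\|_0^p\,s^\kappa\,\dd s\leq CJ_\tau^p+CT^\kappa\int_0^ty(s)\,\dd s .
\]
Gronwall's lemma gives the estimate.

\eqref{i:exist}: We use the method of continuity. For $s\in[0,1]$, the couple $(A_s,B_s)=(sA-(1-s)\nu\Delta,sB)$ corresponds to the coefficients $(sa+(1-s)\nu I,sb,c,h)$. These satisfy Assumption \ref{ass} uniformly in $s$, so \eqref{i:estimate} holds for them with one constant $K$. For $s=0$, solutions exist by Theorem \ref{t:heat}. Suppose they exist for $s_0$, with solution operator $\cS_{s_0}$. By \eqref{eq:bounded}, the map
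\[
v\mapsto\cS_{s_0}\big(u_0,\,F+(A_{s_0}-A_s)v,\,G+(B_s-B_{s_0})v\big)
\]
is a contraction on the progressive processes in $L^p(\Omega;L^p(0,T,w_\kappa;\Hs^{1+\delta,q}))$ whenever $CK|s-s_0|\leq\frac12$. Its fixed point solves the problem for $s$. Finitely many steps lead to $s=1$.

\eqref{i:time}: Apply Theorem \ref{t:heat} with the forcing \eqref{eq:asheat}.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}\label{ss:key}
We need two preparations. The first concerns coefficients that do not depend on $x$.

\begin{lemma}\label{l:constant}
Let $\bar a^{ij}$ and $\bar b^j=(\bar b^j_n)_n$ be progressive and independent of $x$. Suppose that they satisfy \eqref{eq:parabolic} and are bounded by $M_0$ in $\R$ and $\ell^2$ respectively. Then every solution on $[0,\tau]$ of
\begin{equation}\label{eq:constant}
\dd u=(\bar a^{ij}\partial_i\partial_ju+F)\,\dd t+(\bar b^j\partial_ju+G)\,\dd W,\qquad u(0)=u_0,
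\end{equation}
satisfies $\tn u_1\leq K_0J_\tau$, where $K_0$ depends on the coefficients only through $M_0$ and $\nu$.
\end{lemma}

\begin{proof}
We may assume that $J_\tau<\infty$, that $F$ and $G$ vanish after $\tau$, and that $\bar a$ is symmetric. By \eqref{eq:parabolic}, the matrix
\[
\Sigma=\Big(2\bar a-2\nu I-\sum_n\bar b_n\otimes\bar b_n\Big)^{1/2}
\]
is well defined, bounded and progressive. Let $\beta$ be a $d$-dimensional Brownian motion on a second probability space $\Omega'$, with expectation $\E'$. On $\Omega\times\Omega'$, with the product filtration, put
\[
X_t=\int_0^t\bar b\,\dd W+\int_0^t\Sigma\,\dd\beta,\qquad\text{so that}\quad\dd\langle X\rangle_t=2(\bar a-\nu I)\,\dd t.
\]
Let $U$ be the solution given by Theorem \ref{t:heat} on $\Omega\times\Omega'$, with initial value $u_0$ and forcing
\[
\Big(F-\sum_n\bar b_n^j\partial_jG_n,\ G\Big)(t,x-X_t).
\]
Translations are isometries, so the norm of $U$ in $L^p(\Omega\times\Omega';L^p(0,T,w_\kappa;H^{1+\delta,q}))$ is at most $K_0J_\tau$. The same bound holds for $\widetilde U(t,x)=U(t,x+X_t)$.

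The Fourier coefficients of $\widetilde U$ are $e^{\mathrm ik\cdot X_t}\widehat U(t,k)$. It\^o's product rule shows that, coefficient by coefficient,
\[
\dd\widetilde U=(\bar a^{ij}\partial_i\partial_j\widetilde U+F)\,\dd t+(\bar b^j\partial_j\widetilde U+G)\,\dd W+\Sigma^{ij}\partial_i\widetilde U\,\dd\beta^j .
\]
Here the quadratic variation of $X$ turns $\nu\Delta$ into $\bar a^{ij}\partial_i\partial_j$, and the covariation of $X$ and $U$ cancels the term $\sum_n\bar b^j_n\partial_jG_n$.

For each $k$ the integrands are square integrable on $\Omega\times\Omega'\times(0,T)$. Therefore $\E'$ commutes with the $\dd t$ and $\dd W$ integrals and annihilates the $\dd\beta$ integral: this is clear for elementary integrands and extends by the It\^o isometry. Since $\bar a,\bar b,F,G$ do not depend on $\omega'$, the Fourier coefficients of $\E'\widetilde U$ solve the same linear It\^o equations as those of $u$. Hence $u=\E'\widetilde U$ on $[0,\tau]$, and Jensen's inequality completes the proof.
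\end{proof}

The second preparation contains everything we need about the $x$-dependence of the coefficients and about the pressure.

\begin{lemma}\label{l:rough}
For each $\eps>0$ there are $s,r,C_\eps>0$ with the following property. Let $\mu$ be scalar or $\ell^2$-valued with $\|\mu\|_{H^{\eta,\xi}}\leq M$, and put $\bar\mu=e^{s\Delta}\mu$. Then, for $v\in H^{\delta,q}$ and $y\in\T^d$,
\begin{align}
\|(\mu-\bar\mu(y))v\|_0&\leq\eps\|v\|_0&&\text{if }\operatorname{supp}v\subseteq B(y,r),\label{eq:freeze}\\
\|\mu v\|_{-1}&\leq\eps\|v\|_0+C_\eps\|v\|_{-1},\label{eq:lower}\\
\|\q(\mu v)\|_0&\leq\eps\|v\|_0+C_\eps\|v\|_{-1}&&\text{if }\dv v=0.\label{eq:pressure}
\end{align}
\end{lemma}

\begin{proof}
Fix $\eta'\in(\eta-1,\eta)$ as in Lemma \ref{l:product}. Then $\|\mu-\bar\mu\|_{H^{\eta',\xi}}\leq CMs^{(\eta-\eta')/2}$. We can thus fix $s$ so that $\mu-\bar\mu$ contributes at most $\frac\eps2\|v\|_0$ to each of the three left-hand sides. It remains to treat $\bar\mu$, which satisfies $\|\bar\mu\|_{C^3}\leq C_s$.

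Functions in $C^2$ are multipliers of $H^{\delta-1,q}$. This proves \eqref{eq:lower}. It also proves \eqref{eq:pressure}, because $\dv v=0$ implies
\[
\q(\bar\mu v)=\nabla\Delta^{-1}(\nabla\bar\mu\cdot v).
\]

For \eqref{eq:freeze}, let $\chi$ be a smooth cut-off that equals $1$ on $B(y,r)$, is supported in $B(y,2r)$, and satisfies $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/r$. The function $\chi(\bar\mu-\bar\mu(y))$ is bounded by $C_sr$, and its gradient is bounded by $C_s$. As a multiplier it therefore has norm at most $C_sr$ on $L^q$ and, by duality, at most $C_s$ on $H^{-1,q}$. By interpolation its norm on $H^{\delta,q}$ is at most $C_sr^{1+\delta}$. This is less than $\eps/2$ for small $r$, and $\chi v=v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1: Removing the projection.}
Since $\p=I-\q$, and $\q$ commutes with derivatives,
\begin{equation}\label{eq:unprojected}
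\dd u=\big(\partial_i(a^{ij}\partial_ju)+F'\big)\,\dd t+(b^j\partial_ju+G')\,\dd W,
\end{equation}
where
\[
F'=F-\partial_i\q(a^{ij}\partial_ju)+\p\,\cC\q(b^j\partial_ju),\qquad G'=G-\q(b^j\partial_ju).
\]
Each $\partial_ju$ is divergence free. So \eqref{eq:pressure} and \eqref{eq:bounded} give, for every $\eps>0$,
\begin{equation}\label{eq:FG}
\|F'\|_{-1}+\|G'\|_0\leq\|F\|_{-1}+\|G\|_0+\eps\|u\|_1+C_\eps\|u\|_0.
\end{equation}

\emph{Step 2: Freezing the coefficients.}
Let $s$ and $r$ be given by Lemma \ref{l:rough} for a number $\eps_0$ to be chosen. Let $\phi$ be smooth and supported in a ball $B(y,r)$, and put
\[
\bar a=(e^{s\Delta}a)(y),\qquad\bar b=(e^{s\Delta}b)(y).
\]
These are averages of $a$ and $b$. Hence they are bounded by the sup-norms of $a$ and $b$, and they satisfy \eqref{eq:parabolic} by Jensen's inequality. Thus Lemma \ref{l:constant} applies, with $K_0$ independent of $\eps_0$ and $y$.

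By \eqref{eq:unprojected}, $v=\phi u$ solves \eqref{eq:constant} with initial value $\phi u_0$ and forcing
\[
\Big(\partial_i\big((a^{ij}-\bar a^{ij})\partial_jv\big)+F_\phi,\ \ (b^j-\bar b^j)\partial_jv+G_\phi\Big),
\]
where
\[
F_\phi=\phi F'-\partial_i(a^{ij}u\,\partial_j\phi)-a^{ij}\partial_ju\,\partial_i\phi,\qquad G_\phi=\phi G'-b^ju\,\partial_j\phi .
\]
Lemma \ref{l:constant} and \eqref{eq:freeze} yield
\[
\tn v_1\leq CK_0\Big(\eps_0\tn v_1+\|\phi u_0\|_{L^p(\Omega;B^\gamma_{q,p})}+\tn{F_\phi}_{-1}+\tn{G_\phi}_0\Big),
\]
with $C$ independent of $\eps_0$ and $\phi$. Choose $\eps_0=1/(2CK_0)$ and absorb the first term. This fixes $r$.

\emph{Step 3: Summation.}
Use \eqref{eq:FG} for $F'$ and $G'$, \eqref{eq:lower} for $a^{ij}\partial_ju$, and Lemma \ref{l:product} for $a^{ij}u$ and $b^ju$. Step 2 then gives, for every $\eps>0$,
\[
\tn{\phi u}_1\leq C_\phi\big(J_\tau+\eps\tn u_1+C_\eps\tn u_0\big).
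\]
Sum over a finite smooth partition of unity subordinate to balls of radius $r$. Then choose $\eps$ so that $\eps\sum_\phi C_\phi\leq\frac12$, and absorb $\tn u_1$.
\end{proof}

\section{Proof of the main result}

We prove the following more general statement.

\begin{theorem}\label{t:general}
Let Assumption \ref{ass} hold, and let $(p,\kappa,q,\delta)$ be admissible with
\begin{equation}\label{eq:parameters}
\frac dq>-\delta\qquad\text{and}\qquad2\frac{1+\kappa}p+\frac dq\leq2+\delta .
\end{equation}
Then the assertions of Theorem \ref{t:main} hold with $\Bs^{d/q-1}_{q,p}$ replaced by $\Bs^\gamma_{q,p}$, where $\gamma$ is given by \eqref{eq:gamma}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
In the first case $\frac dq>1+\delta\geq-\delta$, and in the second case $\frac dq=1>-\delta$. In both cases the second condition in \eqref{eq:parameters} is an equality, so $\gamma=\frac dq-1$.
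\end{proof}

From now on we assume \eqref{eq:parameters}. We may also assume that $u_0\in L^p(\Omega;\Bs^\gamma_{q,p})$. To see this, replace $\Prob$ by the equivalent probability measure with density proportional to $\exp(-\|u_0\|_{B^\gamma_{q,p}})$. The density is $\F_0$-measurable, so the $w^n$ remain independent Brownian motions and Definition \ref{def} is unaffected.

\subsection{The weighted Serrin class}
Define $\lambda$ by $\frac d\lambda=\frac dq-\delta$. From $q\geq2$, $\delta\in(-1,0]$ and \eqref{eq:parameters} we get
\begin{equation}\label{eq:lambda}
1<\lambda\leq q<2\lambda,\qquad\frac1p+\frac d{2\lambda}\leq1 .
\end{equation}
The last inequality is \eqref{eq:serrin} for $(r,\zeta)=(2p,2\lambda)$. Put
\[
\cX(t)=L^{2p}(0,t,w_\kappa;L^{2\lambda}),\qquad\cY(t)=L^p(0,t,w_\kappa;L^\lambda).
\]
By H\"older's inequality, $\|vv'\|_{\cY(t)}\leq\|v\|_{\cX(t)}\|v'\|_{\cX(t)}$. By \eqref{eq:bounded} and the Sobolev embedding $L^\lambda\embed H^{\delta,q}$, the operator $\cD$ maps $\cY(t)$ boundedly into $\cZ(t)$.

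The next lemma is valid for every admissible quadruple.

\begin{lemma}\label{l:embedding}
Let $p<r<\infty$ and $q\leq\zeta<\infty$, and suppose that
\[
\gamma-\frac dq\geq-2\frac{1+\kappa}r-\frac d\zeta .
\]
Then $\cE(t)\embed L^r(0,t,w_\kappa;L^\zeta)$, with a constant independent of $t$.
\end{lemma}

\begin{proof}
Let $\vartheta=p/r$ and $s=(1-\vartheta)\gamma+\vartheta(1+\delta)=\gamma+2\frac{1+\kappa}r$. The hypothesis says that $s-\frac dq\geq-\frac d\zeta$, so $B^s_{q,1}\embed L^\zeta$. Real interpolation gives
\[
\|v\|_{L^\zeta}\leq C\|v\|_{B^s_{q,1}}\leq C\|v\|_{B^\gamma_{q,p}}^{1-\vartheta}\|v\|_{H^{1+\delta,q}}^\vartheta .
\]
Raise this to the power $r$ and integrate in time against $w_\kappa$.
\end{proof}

For $(r,\zeta)=(2p,2\lambda)$, the inequality assumed in Lemma \ref{l:embedding} is exactly the second condition in \eqref{eq:parameters}. Hence $\cE(t)\embed\cX(t)$. By Theorem \ref{t:linear}, every solution $v$ of \eqref{eq:linear} on $[0,\tau]$ with data $(v_0,\cD\Psi)$ satisfies
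\begin{equation}\label{eq:X}
\|v\|_{L^p(\Omega;\cX(\tau))}\leq K_1\big(\|v_0\|_{L^p(\Omega;B^\gamma_{q,p})}+\|\Psi\|_{L^p(\Omega;\cY(\tau))}\big),
\end{equation}
where $K_1$ depends on $\tau$ only through an upper bound $T$.

\begin{lemma}[Uniqueness with a potential]\label{l:unique}
Let $v$ solve \eqref{eq:linear} on $[0,\tau]$ with data $(0,\cD\Psi)$. Suppose that $|\Psi|\leq V|v|$ for a progressive $V\geq0$ with $V\in\cX(\tau)$ a.s. Then $v=0$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:linear}, $v\in\cX(\tau)$ a.s., so by stopping we may assume that $\|v\|_{\cX(\tau)}$ is bounded. For $k\geq0$ let $\tau_k$ be obtained by stopping $(2K_1\|V\|_{\cX(t)})^{2p}$ at level $k$. Then $\tau_0=0$, and $\one_{(\tau_{k-1},\tau_k]}V$ has norm at most $1/(2K_1)$ in $\cX(\tau)$. If $v=0$ on $[0,\tau_{k-1}]$, then \eqref{eq:X} and H\"older's inequality give
\[
\|v\|_{L^p(\Omega;\cX(\tau_k))}\leq\tfrac12\|v\|_{L^p(\Omega;\cX(\tau_k))}<\infty .
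\]
By induction, $v=0$ on every $[0,\tau_k]$.
\end{proof}

\subsection{Local well-posedness}\label{ss:existence}

\begin{proof}[Proof of Theorem \ref{t:general}, Part (A): existence, uniqueness and \eqref{eq:reg0}]
\

\emph{Step 1: Uniqueness.}
Let $u$ be a solution on $[0,\tau]$ in the sense of Definition \ref{def}. By \eqref{eq:integrability}, $\cD N(u)\in\cZ(\tau)$ a.s. So $u$ solves \eqref{eq:linear} with data $(u_0,\cD N(u))$, and Theorem \ref{t:linear} shows that
\begin{equation}\label{eq:paths}
u\in\cE(\tau)\embed\cX(\tau)\quad\text{a.s.}
\end{equation}
If $u'$ is another solution on $[0,\tau]$, then Lemma \ref{l:unique} applies to $v=u-u'$, with $\Psi=N(u)-N(u')$ and $V=C_N(1+|u|+|u'|)$. Thus $u=u'$.

\emph{Step 2: A solution on a short interval.}
Let $T\in(0,1]$ and $\rho>0$. For $v\in\cX(T)$ put
\[
(Rv)(t)=\Theta_v(t)v(t),\qquad\Theta_v(t)=\min\big\{1,\ (2-\|v\|_{\cX(t)}/\rho)_+\big\}.
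\]
The map $R$ preserves progressive measurability. We claim that
\begin{equation}\label{eq:R}
\|Rv\|_{\cX(T)}\leq2\rho,\qquad\|Rv-Rv'\|_{\cX(T)}\leq3\|v-v'\|_{\cX(T)}.
\end{equation}
Let $t_v$ be the largest $t\leq T$ with $\|v\|_{\cX(t)}\leq2\rho$. Then $\Theta_v=0$ after $t_v$, which gives the first bound. For the second, assume by symmetry that $t_{v'}\leq t_v$, and write
\[
Rv-Rv'=(\Theta_v-\Theta_{v'})v+\Theta_{v'}(v-v').
\]
The first term vanishes after $t_v$, and $|\Theta_v-\Theta_{v'}|\leq\|v-v'\|_{\cX(T)}/\rho$. This proves \eqref{eq:R}.

By \eqref{eq:N} and \eqref{eq:R}, $\|N(Rv)\|_{\cY(T)}$ is bounded uniformly in $v$ and $\omega$, and
\[
\|N(Rv)-N(Rv')\|_{\cY(T)}\leq3C_N\big(\|1\|_{\cX(T)}+4\rho\big)\|v-v'\|_{\cX(T)}.
\]
Let $K_1$ be the constant in \eqref{eq:X} for stopping times bounded by $1$. Choose $T$ and $\rho$ so small that $3C_NK_1(\|1\|_{\cX(T)}+4\rho)\leq\frac12$. Then
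\[
v\mapsto\cS\big(u_0,\cD N(Rv)\big)
\]
is a contraction on the progressive processes in $L^p(\Omega;\cX(T))$. Let $u$ be its fixed point, and let $\tau=T\wedge\inf\{t:\|u\|_{\cX(t)}\geq\rho\}$. Then $\tau>0$ a.s., and $Ru=u$ on $[0,\tau]$. Moreover, \eqref{eq:integrability} holds because $N(u)\in\cY(\tau)$. So $u$ is a solution on $[0,\tau]$.

\emph{Step 3: The maximal solution.}
Let $\mathscr T$ be the set of bounded stopping times $\tau$ for which a solution on $[0,\tau]$ exists. By Step 1, solutions on $[0,\tau]$ and $[0,\tau']$ agree on $[0,\tau\wedge\tau']$. By the locality of the stochastic integral, they combine to a solution on $[0,\tau\vee\tau']$. So $\mathscr T$ is closed under maxima, and there are $\sigma_l\in\mathscr T$ increasing a.s.\ to $\sigma:=\operatorname{ess\,sup}\mathscr T$. The corresponding solutions define a local solution $(u,\sigma)$, and $\sigma>0$ a.s.\ by Step 2.

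If $(v,\tau)$ is any local solution, its localizing times belong to $\mathscr T$. Hence $\tau\leq\sigma$ a.s., and $v=u$ on $[0,\tau)$ by Step 1. Thus $(u,\sigma)$ is the unique $(p,\kappa,q,\delta)$-solution. Finally, \eqref{eq:paths} for $\tau=\sigma_l$ gives \eqref{eq:reg0}.
\end{proof}

\subsection{Instantaneous regularization}\label{ss:regularity}
We shall also use Theorem \ref{t:linear} for quadruples $(p_1,0,q_1,0)$ with $p_1>p$ and $q_1\geq q$. These are admissible. Since $\delta\leq0\leq\kappa$,
\[
L^{p_1}(0,T;H^{s,q_1})\embed L^p(0,T,w_\kappa;H^{s+\delta,q})\qquad\text{for all }s\in\R.
\]
So data and solutions of \eqref{eq:linear} for $(p_1,0,q_1,0)$ with zero initial value are also data and solutions for $(p,\kappa,q,\delta)$.

\begin{proof}[Proof of Theorem \ref{t:general}, Part (B): \eqref{eq:regH} and \eqref{eq:regC}]
Fix $\tau=\sigma_l$ from Part (A), and a constant $T\geq\tau$. Let $t_0>0$, and let $\phi\in C^1([0,\infty);[0,1])$ be $0$ on $[0,t_0]$ and $1$ on $[2t_0,\infty)$. Since $\p u=u$, the process $v=\phi u$ solves \eqref{eq:linear} on $[0,\tau]$ with data $(0,\cD\Psi)$, where
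\[
\Psi=\phi N(u)+(\phi'u,0,0).
\]

\emph{Step 1: For every $m<\infty$, $v\in L^m((0,\tau)\times\T^d)$ a.s.}
Define $p_1$ and $q_1$ by
\[
\frac1{p_1}=\frac1{2p}+\frac1m,\qquad\frac1{q_1}=\frac1{2\lambda}+\frac1m .
\]
Since $q<2\lambda$, we may take $m$ so large that $p_1>p$ and $q_1\geq q$. By \eqref{eq:lambda},
\[
1-\frac2{p_1}-\frac d{q_1}=\Big(1-\frac1p-\frac d{2\lambda}\Big)-\frac2m-\frac dm\geq-\frac2m-\frac dm .
\]
So Lemma \ref{l:embedding} applies to $(p_1,0,q_1,0)$ with $r=\zeta=m$. Together with Theorem \ref{t:linear} and \eqref{eq:bounded}, it gives, for progressive $\Phi$,
\begin{equation}\label{eq:Lm}
\|\cS(0,\cD\Phi)\|_{L^{p_1}(\Omega;L^m((0,T)\times\T^d))}\leq K_2\|\Phi\|_{L^{p_1}(\Omega;L^{p_1}(0,T;L^{q_1}))}.
\end{equation}

For $k\geq1$ define a potential $V_k(t,\omega,x):\R^d\to\cH$ by
\[
V_k\,y=\one_{\{t>t_0,\,|u|>k\}}\frac{u\cdot y}{|u|^2}\,N(u).
\]
Then
\[
\Psi=\Psi_k+V_kv,\qquad\text{where}\quad\Psi_k=\one_{\{|u|\leq k\}}\phi N(u)+(\phi'u,0,0).
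\]
By \eqref{eq:N},
\[
|V_k|\leq2C_N|u|\one_{\{t>t_0,\,|u|>k\}},\qquad|\Psi_k|\leq C_N(1+k^2)+|\phi'||u| .
\]
By \eqref{eq:paths}, $\one_{\{t>t_0\}}u\in L^{2p}(0,\tau;L^{2\lambda})$ a.s. Hence $V_k\to0$ in this space a.s., by dominated convergence. It follows that the stopping times
\[
\tau_k=\tau\wedge\inf\Big\{t:\ \|V_k\|_{L^{2p}(0,t;L^{2\lambda})}\geq\frac1{2K_2}\ \text{ or }\ \|u\|_{\cX(t)}\geq k\Big\}
\]
a.s.\ equal $\tau$ for all large $k$.

Since $p_1<2p$ and $q_1<2\lambda$, the norm of $\one_{[0,\tau_k]}\Psi_k$ in $L^{p_1}(0,T;L^{q_1})$ is bounded uniformly in $\omega$. By H\"older's inequality,
\[
\|\one_{[0,\tau_k]}V_kz\|_{L^{p_1}(0,T;L^{q_1})}\leq\frac1{2K_2}\|z\|_{L^m((0,T)\times\T^d)}.
\]
In view of \eqref{eq:Lm}, the map
\[
z\mapsto\cS\big(0,\cD[\one_{[0,\tau_k]}(\Psi_k+V_kz)]\big)
\]
is a contraction on the progressive processes in $L^{p_1}(\Omega;L^m((0,T)\times\T^d))$. Let $z$ be its fixed point. Then $v-z$ solves \eqref{eq:linear} on $[0,\tau_k]$, for the original quadruple, with data $(0,\cD[V_k(v-z)])$. Lemma \ref{l:unique} with $V=|V_k|$ gives $v=z$ on $[0,\tau_k]$. Letting $k\to\infty$ proves Step 1.

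\emph{Step 2: Proof of \eqref{eq:regH}.}
Let $m>\max\{p,q\}$. Step 1, applied with $t_0/2$ and $2m$, shows that $\one_{\{t>t_0\}}u\in L^{2m}((0,\tau)\times\T^d)$ a.s. By \eqref{eq:N}, $\Psi\in L^m((0,\tau)\times\T^d)$ a.s. Now let $\tau_k$ be obtained by stopping $\|\Psi\|_{L^m((0,t)\times\T^d)}$ at level $k$, and let
\[
z=\cS\big(0,\cD[\one_{[0,\tau_k]}\Psi]\big)
\]
be the solution for the quadruple $(m,0,m,0)$. By Theorem \ref{t:linear}\eqref{i:time}, a.s.\ $z\in H^{\theta,m}(0,T;\Hs^{1-2\theta,m})$ for all $\theta\in[0,\frac12)$. By uniqueness for the original quadruple, $z=v$ on $[0,\tau_k]$.

Recall that $v=u$ after time $2t_0$. Let $k,l,m\to\infty$ and $t_0\to0$ along sequences. We find that a.s.
\[
u\in H^{\theta,m}_{\loc}(0,\sigma;\Hs^{1-2\theta,m})\qquad\text{for all }\theta\in[0,\tfrac12)\text{ and all large integers }m.
\]
Taking $m\geq\max\{r,\zeta\}$ gives \eqref{eq:regH}.

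\emph{Step 3: Proof of \eqref{eq:regC}.}
On a compact interval $I\subseteq(0,\sigma)$, the Sobolev embeddings in time and space give
\[
H^{\theta,m}(I;H^{1-2\theta,m})\embed C^{\theta-1/m}(I;C^{1-2\theta-d/m})
\]
whenever both H\"older exponents are positive. For $\theta$ close to $\frac12$ and $m$ large, this shows that $u$ is $\theta_1$-H\"older in $t$, uniformly in $x$. For $\theta$ close to $0$ and $m$ large, it shows that $u$ is $\theta_2$-H\"older in $x$, uniformly in $t\in I$.
\end{proof}

\end{document}
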